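\documentclass{amsart}
\usepackage{amssymb,mathtools,booktabs,parskip}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}
\DeclareMathOperator{\HHH}{H}
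\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\KK}{K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Biv}{Biv}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Noncommutative deformations and commutative hosts]{Derived categories of noncommutative deformations and their commutative hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bivector field on a smooth projective variety $X$ defines a first-order noncommutative deformation of $X$. We show that if $\HHH^2(X,\cO_X)=0$, then the derived categories of all these deformations embed into derived categories of commutative deformations of one smooth projective variety. This proves the infinitesimal form of a conjecture of Orlov, posed by Belmans and Raedschelders, for all such $X$, and in particular for all Fano varieties. On an arbitrary $X$ the result holds for the bivector fields which annihilate the global $2$-forms. A Poisson structure which does not annihilate them has a formal quantisation that embeds in no commutative deformation, so Orlov's conjecture itself fails for formal deformations of K3 surfaces.
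\end{abstract}

\maketitle

\section{Introduction}
This paper compares the noncommutative deformations of a smooth projective variety $X$ with the commutative deformations of the varieties whose derived categories contain $\Db(X)$. The ground field $k$ has characteristic $0$, and varieties are geometrically connected.

The starting point is Orlov's theorem that derived categories of noncommutative projective planes embed into derived categories of deformations of the Hilbert square of $\PP^2$ \cite{Orl15}. It led him to an informal conjecture, recorded in \cite[\S4]{BR}: every $X$ should admit a fully faithful functor $\Db(X)\to\Db(Y)$, with $Y$ smooth and projective, such that every noncommutative deformation of $X$ embeds in a commutative deformation of $Y$.

Belmans and Raedschelders verified this for generic noncommutative quadrics, and gave the conjecture a precise infinitesimal form \cite[Question~4.1]{BR}. A fully faithful functor induces a restriction map $\HH^2(Y)\to\HH^2(X)$, and
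\[
 \HH^2(X)=\HHH^0(X,\ext^2\cT_X)\oplus\HHH^1(X,\cT_X)\oplus\HHH^2(X,\cO_X).
\]
They asked whether $Y$ and the functor can always be chosen so that the resulting map
\begin{equation}\label{eq:question}
 \HHH^1(Y,\cT_Y)\to\HHH^0(X,\ext^2\cT_X)
\end{equation}
is surjective.

The evidence so far has two main sources. If $X$ has a full strong exceptional collection, one can deform the relations in its quiver and apply Orlov's construction, see \cite[\S4]{BR} and \cite{Hu}. If $X$ is a surface with exceptional structure sheaf, one can use a Hilbert scheme of points, by work of Hitchin, Krug--Sosna and Belmans--Fu--Raedschelders \cite{Hit,KrS,BFR}. The first method needs the cohomology of $X$ to be algebraic. The second stops in dimension three, where the Hilbert square has no more deformations than $X$ \cite[Theorem~C]{BFR}.

We remove both restrictions. Put
\[
 \Biv_0(X)=\{\pi\in\HHH^0(X,\ext^2\cT_X)\mid\iota_\pi\sigma=0\text{ for all }\sigma\in\HHH^0(X,\Omega^2_X)\}.
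\]
Our main result is Theorem~\ref{thm:main}, which in short form reads as follows.

\begin{theorem}\label{thm:A}
For every smooth projective variety $X$ there exist a smooth projective variety $Y$ and a fully faithful functor $\Db(X)\to\Db(Y)$ such that the image of $\HHH^1(Y,\cT_Y)\to\HH^2(X)$ contains $\Biv_0(X)$. In particular \eqref{eq:question} is surjective if $\HHH^2(X,\cO_X)=0$.
\end{theorem}

So the question has a positive answer for all Fano varieties, and for all rationally connected varieties. For Poisson structures outside $\Biv_0(X)$ we obtain instead a counterexample to the original conjecture, see Theorem~\ref{thm:counter}.

\begin{theorem}\label{thm:B}
Let $X$ be a smooth complex projective variety with a Poisson structure $\pi\notin\Biv_0(X)$, for instance a K3 surface with $\pi\neq0$. Then $\pi$ has a formal quantisation whose derived category admits no faithful Fourier--Mukai functor to the derived category of a commutative formal deformation of any smooth projective variety.
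\end{theorem}

To prove Theorem~\ref{thm:A} we reduce, in \S\S\ref{sub:gluing}--\ref{sub:criterion}, the construction of $Y$ to an identity in a Grothendieck group. This step combines Orlov's gluing theorem \cite{Orl16} with an idea from Efimov's version of Wall's finiteness obstruction \cite{Efi}, where the class of the diagonal controls embeddings into categories with a full exceptional collection.

The identity holds if the class of the diagonal lifts to the product of $X$ and its noncommutative deformation. As in the deformation theory of algebraic cycles \cite{BEK}, the obstruction lies in cyclic homology over $\Q$. Its leading term is the action of $\pi$ on Hodge cohomology. It also contains Massey products of arbitrary length, and terms involving $\Omega^1_{k/\Q}$. The heart of the paper is \S\ref{sec:hodge}, where we kill all of these using the hard Lefschetz theorem.

Theorem~\ref{thm:A} is a first-order statement, and the variety $Y$ is not constructed as a moduli space. The quantisation in Theorem~\ref{thm:B} is formal, so that theorem does not address a version of the conjecture restricted to algebraic families. The infinitesimal question remains open in general for varieties with a bivector field outside $\Biv_0(X)$. In \S\ref{sec:remarks} we settle it for surfaces, and explain how the general case meets the standard conjectures.

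\section{The Hodge theory of polyvector fields}\label{sec:hodge}
In this section $k$ is finitely generated over $\Q$, and $X$ is smooth and projective of dimension $d$. All commutators are graded.

\subsection{Absolute differential forms}\label{sub:forms}
Let $\Lambda=\Omega^\bullet_{k/\Q}$, a finite-dimensional exterior algebra over $k$. Fix an ample line bundle and a finite affine cover $(U_i)$ on which it has frames $s_i$. The Thom--Sullivan complex $\TS(F)$ of a sheaf $F$ consists of the compatible families in
\[
 \prod_{i_0<\dots<i_m}\Omega^\bullet(\Delta^m)\otimes_\Q F(U_{i_0}\cap\dots\cap U_{i_m}),
\]
where $\Omega^\bullet(\Delta^m)$ denotes the polynomial forms on the simplex. This functor is compatible with multilinear operations. On quasicoherent sheaves it is exact and computes cohomology.

Put $A^{p,q}=\TS^q(\Omega^p_{X/\Q})$. Then $A$ is a graded commutative $\Lambda$-algebra with two anticommuting differentials: the de Rham differential $\partial$ of bidegree $(1,0)$, and the simplicial differential $\db$ of bidegree $(0,1)$. In barycentric coordinates $t_i$, the ample class is represented by
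\[
 \omega=\sum\nolimits_i\mathrm{d}t_i\wedge\operatorname{dlog}(s_i/s_{i_0})\in A^{1,1},\qquad\partial\omega=\db\omega=0.
\]
Let $\cE=\End_\Lambda(A)$ be the bigraded algebra of $\Lambda$-linear operators, and let $\HHH(\cE)$ be its cohomology for $[\db,-]$. We regard elements of $A$ as multiplication operators.

The first lemma is a variant of Deligne's degeneration criterion \cite{Del}.

\begin{lemma}\label{lem:lefschetz}
Let $\ell\geq0$, and let $x\in\HHH(\cE)$ have bidegree $(p,q)$ with $p+q\leq-\ell$. If $\ad_\omega^\ell x=0$, then $x=0$.
\end{lemma}

\begin{proof}
Say that a graded space with an operator $\ad_\omega$ of degree $2$ has \emph{centre} $j$ if $\ad_\omega^i$ maps degree $j-i$ bijectively to degree $j+i$ for all $i\geq0$.

The filtration of $A$ by the ideals $\Lambda^{\geq j}A$ has associated graded $\Lambda\otimes_k\TS(\Omega^\bullet_{X/k})$, so $A$ is a free $\Lambda$-module. Filtering $\cE$ by $\Hom_\Lambda(A,\Lambda^{\geq j}A)$ gives a spectral sequence with
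\[
 \mathrm{E}_1^j=\Lambda^j\otimes_k\End_k\bigl(\HHH^\bullet(X,\Omega^\bullet_{X/k})\bigr).
\]
By hard Lefschetz $\mathrm{E}_1^j$ has centre $j$ for the total degree. The differential $d_1$ raises both the degree and the centre by one, so $\mathrm{E}_2^j$ has centre $j$ as well.

We claim by induction that $d_r=0$ for $r\geq2$. A primitive class of degree $j-i$ in $\mathrm{E}_r^j$ is killed by $\ad_\omega^{i+1}$. Its image has degree $(j+r)-(i+r-1)$ in $\mathrm{E}_r^{j+r}$, where $\ad_\omega^{i+r-1}$ is injective, so the image is zero. Hence $\HHH(\cE)$ has a finite filtration whose graded pieces have centres $j\geq0$. On each piece $\ad_\omega^\ell$ is injective in degrees $\leq-\ell$.
\end{proof}

A polyvector field $\gamma\in\HHH^0(X,\ext^p\cT_X)$ acts on $A$ by a contraction $\iota_\gamma\in\cE^{-p,0}$ which commutes with $\db$. It is a differential operator of order at most $p$ on the algebra $A$. For a variable $b$ we therefore have
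\begin{equation}\label{eq:top}
 e^{b\omega}\iota_\gamma e^{-b\omega}=b^p\beta_\gamma+(\text{lower powers of }b),\qquad
 \beta_\gamma=\tfrac{(-1)^p}{p!}\iota_\gamma(\omega^p)\in A^{0,p}.
\end{equation}

\begin{lemma}\label{lem:null}
For $\gamma\in\HHH^0(X,\ext^p\cT_X)$ the following are equivalent:
\begin{enumerate}
\item $\iota_\gamma=0$ in $\HHH(\cE)$;
\item $\beta_\gamma=0$ in $\HHH^p(X,\cO_X)$;
\item $\iota_\gamma(\omega^d)=0$ in $\HHH^d(X,\Omega^{d-p}_{X/k})$;
\item $\gamma$ annihilates $\HHH^0(X,\Omega^p_{X/k})$.
\end{enumerate}
The polyvector fields with these properties are closed under the Schouten bracket.
\end{lemma}

\begin{proof}
Evaluation on $\omega^p$ shows that (1) implies (2). The converse follows from \eqref{eq:top} and Lemma~\ref{lem:lefschetz}. We have $\iota_\gamma(\omega^d)=\binom dp\iota_\gamma(\omega^p)\,\omega^{d-p}$, so (2) and (3) are equivalent by hard Lefschetz. For a $p$-form $\sigma$ over $k$ we have $\sigma\wedge\iota_\gamma(\omega^d)=\pm(\iota_\gamma\sigma)\,\omega^d$, so (3) and (4) are equivalent by Serre duality. Finally, (1) passes to brackets because $\iota_{[\gamma,\gamma']}=\pm[[\partial,\iota_\gamma],\iota_{\gamma'}]$.
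\end{proof}

\subsection{The Poisson complex}\label{sub:poisson}
Let $\pi_1,\dots,\pi_r$ be a basis of $\Biv_0(X)$. We do not assume that these are Poisson structures, so we have to keep track of their brackets. Let $\mathfrak{g}$ be the graded Lie algebra over $\Q$ which they generate. It is nilpotent, hence finite-dimensional. Extend the $\pi_i$ to a basis $(\gamma_i)$ of $\mathfrak{g}$, where $\gamma_i$ is a $p_i$-vector field. Each $\gamma_i$ satisfies the conditions of Lemma~\ref{lem:null}.

Let $(B,\db_B)$ be the Chevalley--Eilenberg algebra of $\mathfrak{g}$. It is the free graded commutative $\Q$-algebra on variables $w_i$ of homological degree $p_i-2$, and its differential is defined by requiring that
\[
 \Pi=\sum\nolimits_iw_i\gamma_i\qquad\text{satisfies}\qquad\db_B\Pi+\tfrac12[\Pi,\Pi]=0.
\]
Let $\Omega_B$ be the algebra of forms on $B$, with de Rham differential $\partial_B$. We use four gradings on $\cE\otimes_\Q\Omega_B[b]$. From now on ``degree'' means homological degree.
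\begin{center}
\begin{tabular}{lcccc}
\toprule
 & degree & weight & length & Adams degree\\
\midrule
$\cE^{p,q}$ & $p-q$ & $0$ & $0$ & $p$\\
$w_i$ & $p_i-2$ & $p_i-1$ & $p_i$ & $p_i-1$\\
$\partial_Bw_i$ & $p_i-1$ & $p_i-1$ & $p_i$ & $p_i$\\
$b$ & $0$ & $0$ & $0$ & $-1$\\
\bottomrule
\end{tabular}
\end{center}
The differential $\db_B$ preserves weight and Adams degree, and raises length by exactly one. A $j$-form on $B$ of weight $n$ and length $\ell$ has
\begin{equation}\label{eq:degrees}
 \text{degree }2n-\ell+j\qquad\text{and}\qquad\text{Adams degree }n+j.
\end{equation}
Write $\Omega_{B,n}$ for the part of weight $n$, and $\widehat\otimes$ for the tensor product completed with respect to weight. On $A\mathbin{\widehat\otimes}\Omega_B$ we have the operators
\[
 D=\db+\db_B,\qquad\dd=\partial+\partial_B,\qquad\delta=[\dd,\iota_\Pi].
\]
Here $\delta$ is the Lie derivative along $\Pi$. So $(D+\delta)^2=0$, and $D+\delta$ anticommutes with $\dd$. This mixed complex is a version with parameters of the Koszul--Brylinski complex, whose Hodge theory is studied in \cite{LP}. We now show that the term $\delta$ can be removed.

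\begin{proposition}\label{prop:trivial}
There is a $\Lambda\otimes\Omega_B$-linear automorphism $g$ of $A\mathbin{\widehat\otimes}\Omega_B$ of degree $0$, equal to the identity modulo positive weight, such that
\[
 g\,\dd\,g^{-1}=\dd,\qquad g(D+\delta)g^{-1}=D.
\]
\end{proposition}

\begin{proof}
For an operator $x$ we abbreviate $[D,x]$ and $[\dd,x]$ to $Dx$ and $\dd x$. Let $\fz$ be the dg algebra, with differential $D$, of all
\[
 x\in\prod_{n>0}\cE\otimes\Omega_{B,n}[b]
\]
of Adams degree $0$ with $\dd x=0$. An element $g\in1+\fz$ of degree $0$ acts on Maurer--Cartan elements by the gauge transformation $x\mapsto gxg^{-1}-(Dg)g^{-1}$.

Let $\fz_0\subset\fz$ consist of the elements whose component of length $\ell$ involves only powers $b^i$ with $i\leq\ell$, for every $\ell$. Define $\fz_1$ in the same way with $i<\ell$. Then $\fz_0$ is a dg subalgebra, $\fz_1$ is a dg ideal of $\fz_0$, and $\db_B\fz_0\subset\fz_1$. Since $\omega$ commutes with $D$ and $\dd$, it follows from \eqref{eq:top} that
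\[
 \delta(b)=e^{b\omega}\delta e^{-b\omega}
\]
is a Maurer--Cartan element of $\fz_0$. We will show that it is gauge equivalent to $0$. Setting $b=0$ then proves the proposition.

\emph{Step 1: moving $\delta(b)$ into $\fz_1$.} Modulo $\fz_1$, the operator $\delta(b)$ is multiplication by $\dd(\sum b^{p_i}w_i\beta_{\gamma_i})$. By Lemma~\ref{lem:null} we can write $\beta_{\gamma_i}=\db\eta_i$ with $\eta_i\in A^{0,p_i-1}$. With suitable signs, the element
\[
 y=\dd\bigl(\sum\nolimits_i\pm b^{p_i}w_i\eta_i\bigr)\in\fz_0
\]
satisfies $Dy\equiv\delta(b)$ modulo $\fz_1$. Multiplication operators commute, so $e^y$ transforms $\delta(b)$ into $e^y\delta(b)e^{-y}-Dy\in\fz_1$.

Now assume that $\delta(b)$ is gauge equivalent to some $x=x(b)\in\fz_1$ whose components of weight $<n$ vanish. Its component $z=z(b)$ of weight $n$ satisfies $Dz=0$, and so has a class $[z]\in\HHH(\cE)\otimes\HHH(\Omega_{B,n})[b]$.

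\emph{Step 2: the class $[z]$ vanishes.} The element $x(0)$ is gauge equivalent to $\delta$. Hence $e^{b\omega}x(0)e^{-b\omega}$ is gauge equivalent to $\delta(b)$, and therefore to $x$. If two Maurer--Cartan elements vanish in weights $<n$ and are related by $g$, then their components of weight $n$ differ by $Dg_n$, where $g_n$ is the component of $g$ of weight $n$. Thus
\begin{equation}\label{eq:orbit}
 [z]=e^{b\ad_\omega}[z(0)].
\end{equation}
Let $o_{j,\ell}$ be the component of $[z(0)]$ involving $j$-forms on $B$ of length $\ell$. As $z\in\fz_1$, the coefficient of $b^\ell$ in \eqref{eq:orbit} gives
\[
 \ad_\omega^\ell\,o_{j,\ell}=0.
\]
The class $o_{j,\ell}$ has degree $-1$ and Adams degree $0$. By \eqref{eq:degrees} its bidegree $(p,q)$ in $\HHH(\cE)$ satisfies $p-q+2n-\ell+j=-1$ and $p+n+j=0$, so that
\[
 p+q=1-j-\ell.
\]
Lemma~\ref{lem:lefschetz} now shows that $o_{j,\ell}=0$ for $j\geq1$.

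For $j=0$ we use the contraction $\kappa$ with the Euler vector field of the weight grading on $B$. It anticommutes with $D$ and $\partial$, preserves length, and satisfies $[\partial_B,\kappa]=n$ in weight $n$. The equation $\dd z(0)=0$ gives $\partial_Bo_{0,\ell}=-\partial o_{1,\ell}=0$. Hence $n\,o_{0,\ell}=\kappa\partial_Bo_{0,\ell}=0$. So $[z(0)]=0$, and $[z]=0$ by \eqref{eq:orbit}.

\emph{Step 3: removing $z$.} The coefficient of $b^i$ in $z$ is a cycle in $\cE\otimes\Omega_{B,n}^{\ell>i}$ which bounds in $\cE\otimes\Omega_{B,n}$. Since $\db_B$ raises length by exactly one, a class in $\HHH(\Omega_{B,n}^{\ell>i})$ which dies in $\HHH(\Omega_{B,n})$ already dies in $\HHH(\Omega_{B,n}^{\ell\geq i})$. By the K\"unneth formula this remains true after tensoring with $\cE$.

So $z=Dy'$, where $y'$ has weight $n$, degree $0$ and Adams degree $0$, and satisfies the bound $i\leq\ell$. Then $y=\frac1n\dd\kappa y'$ lies in $\fz_0$, and $Dy=\frac1n\dd\kappa z=z$. The element $g=1+y$ transforms $x$ into $gxg^{-1}-zg^{-1}$. This lies in $\fz_1$ and vanishes in weights $\leq n$.

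We can therefore repeat Steps 2 and 3 for all $n$. The product of the gauge transformations converges with respect to weight.
\end{proof}

Let $M=X\times_kX$, and let $\mathfrak{g}$ act through the second factor. By the K\"unneth formula $A\otimes_\Lambda A$ computes $\mathbf{R}\Gamma(M,\Omega^\bullet_{M/\Q})$. So the mixed complex
\[
 \mathcal{P}(M)=\bigl((A\otimes_\Lambda A)\mathbin{\widehat\otimes}\Omega_B,\ D+\delta,\ \dd\bigr)
\]
computes the weight-completed hypercohomology of $\Omega^\bullet_{M/\Q}\otimes\Omega_B$ with differentials $\db_B+\delta$ and $\dd$. Applying $1\otimes g$, and using Lemma~\ref{lem:null}(1), we obtain the following.

\begin{corollary}\label{cor:section}
The projection from $\mathcal{P}(M)$ to its quotient of weight $0$ has a section as a map of mixed complexes. Moreover each $\iota_{\pi_i}$ is zero on $\HHH^\bullet(M,\Omega^\bullet_{M/\Q})$.
\end{corollary}

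\section{Embedding derived categories of noncommutative deformations}
Put $R=k[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1,\dots,\epsilon_r)^2$. In this section a category is a small, pretriangulated, idempotent complete dg category over $R$. Functors are $R$-linear and derived. If $\cA$ and $\cB$ are smooth and proper over $R$, then $\Fun(\cA,\cB)\simeq\Perf(\cA^{\mathrm{op}}\otimes_R\cB)$, and every functor $F\colon\cA\to\cB$ has a right adjoint $F^!$ \cite{TV}.

We call a category \emph{geometric} if it is an admissible subcategory of $\Perf\cY$, for a smooth projective $R$-scheme $\cY$ whose closed fibre is a variety.

\subsection{Gluing over an artinian base}\label{sub:gluing}
For a functor $K\colon\cC_2\to\cC_1$, let $\Gl(K)$ be the category of triples $(c_1,c_2,u\colon c_1\to Kc_2)$. Its morphism complexes are the homotopy fibres of
\begin{equation}\label{eq:hom}
\begin{aligned}
 \Hom(c_1,c_1')\oplus\Hom(c_2,c_2')&\to\Hom(c_1,Kc_2')\\
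 (\phi_1,\phi_2)&\mapsto u'\phi_1-K(\phi_2)u.
\end{aligned}
\end{equation}
Over a field the next result is due to Orlov \cite{Orl16}. We include a proof which works over $R$.

\begin{proposition}\label{prop:gluing}
If $\cC_1$ and $\cC_2$ are geometric, then so is $\Gl(K)$.
\end{proposition}

\begin{proof}
The category $\Gl(K)$ is smooth and proper, so it suffices to embed it fully faithfully in a geometric category. If $K\simeq\alpha_1^!K'\alpha_2$ with $\alpha_1,\alpha_2$ fully faithful, then $\Gl(K)$ embeds in $\Gl(K')$ by \eqref{eq:hom}. Taking $K'=\alpha_1K\alpha_2^!$, we may assume that $\cC_i=\Perf Y_i$.

Suppose first that $K=f^*$ for a morphism $f\colon Y_1\to Y_2$. Replacing $Y_2$ by $Y_2\times\PP^N$, we may assume that $f$ is a closed immersion of codimension at least $2$. Let $p\colon\Bl_{Y_1}Y_2\to Y_2$ be the blow-up, with exceptional divisor $j\colon E\to\Bl_{Y_1}Y_2$ and projection $q\colon E\to Y_1$. The functors $j_*(q^*(-)\otimes\cO_E(E))$ and $p^*$ are fully faithful with semiorthogonal images. This is \cite{Orl92} on the closed fibre, and follows over $R$ by Nakayama's lemma. Grothendieck duality gives
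\[
 \Hom\bigl(j_*(q^*c_1\otimes\cO_E(E)),p^*c_2\bigr)\simeq\Hom(c_1,f^*c_2)[-1],
\]
so the two images generate a copy of $\Gl(f^*)$. It remains to write a general $K$ as $\alpha_1^!f^*\alpha_2$.

After a shift, the kernel of $K$ is a complex $V^\bullet$ of vector bundles on $Y_1\times Y_2$ in degrees $0,\dots,n$, with $n\geq1$. As in \cite{ES}, it is the direct image of a vector bundle. Indeed, on $Y_1\times Y_2\times\PP^n$ take the tensor product of $V^\bullet$ with the Koszul complex of $\cO(-1)^{n+1}\to\cO$, and consider the subcomplex
\[
 \bigoplus\nolimits_{j\leq i}V^i\boxtimes\ext^j(\cO(-1)^{n+1}).
\]
It is an iterated extension of the bundles $V^i\boxtimes\Omega^i_{\PP^n}$ in degree $0$, and its direct image is $V^\bullet$. Add $\cO(-1)$ to make the rank positive, and pass to the projective bundle. We obtain a smooth projective $Z$, morphisms $q_i\colon Z\to Y_i$ and a line bundle $L$ with $K\simeq q_{1*}(L\otimes q_2^*(-))$.

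Embed $Y_i$ in a projective space $P_i$. Writing $L$ as a quotient of two very ample bundles, embed $Z$ in a product $P$ of two projective spaces in such a way that $L$ extends to $P$. Then $Z\subset P_1\times P_2\times P$ is the zero scheme of a section $s$ of a sum of at least two ample line bundles. Let $T$ be the projective completion of this bundle. Embed $W_2=P_1\times Y_2\times P$ in $T$ by the zero section, and $W_1=Y_1\times P_2\times P$ by $s$. The scheme-theoretic intersection of $W_1$ and $W_2$ is $Z$, so we get a morphism
\[
 f\colon\Bl_ZW_1\to\Bl_{W_2}T
\]
which pulls the exceptional divisor back to the exceptional divisor.

Let $\alpha_1$ be the pullback from $Y_1$ to $\Bl_ZW_1$. Define $\alpha_2(c)$ by pulling $c\boxtimes L$ back from $W_2$ to the exceptional divisor of $\Bl_{W_2}T$ and pushing forward. Both functors are fully faithful. Base change gives $\alpha_1^!f^*\alpha_2\simeq q_{1*}(L\otimes q_2^*(-))\simeq K$.
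\end{proof}

\subsection{A criterion in the Grothendieck group}\label{sub:criterion}
The next proposition is modelled on Efimov's result \cite{Efi} mentioned in the introduction.

\begin{proposition}\label{prop:criterion}
Let $\cA$ be smooth and proper, and let $\cB$ be geometric. Suppose that there are functors $F\colon\cA\to\cB$ and $G\colon\cB\to\cA$ with $[GF]=[\id]$ in $\KK_0(\Fun(\cA,\cA))$. Then $\cA$ is geometric.
\end{proposition}

\begin{proof}
\emph{Step 1: $\cA$ is a retract of a geometric category.} Let $\mathcal{I}\subset\Fun(\cA,\cA)$ consist of the functors which factor through a geometric category. It is closed under shifts, and we claim that it is closed under cones.

Let $\phi\colon G_1F_1\to G_2F_2$ be a morphism, where $G_iF_i$ factors through $\cC_i$. The category $\Gl(G_1^!G_2)$ is geometric by Proposition~\ref{prop:gluing}, and its objects are the triples $(c_1,c_2,u\colon G_1c_1\to G_2c_2)$. The cone of $\phi$ is the composite of $a\mapsto(F_1a,F_2a,\phi_a)$ and $(c_1,c_2,u)\mapsto\operatorname{cone}(u)$. This proves the claim.

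The functors $\Hom(a,-)\otimes_Ra'$ factor through $\Perf R$, and they generate $\Fun(\cA,\cA)$ up to direct summands. So $\mathcal{I}$ is a dense triangulated subcategory. By Thomason's theorem \cite[Theorem~2.1]{Tho}, membership in such a subcategory depends only on the class in $\KK_0$. Hence $\id\in\mathcal{I}$. After changing $\cB$, $F$ and $G$, we may assume that $GF\simeq\id$.

\emph{Step 2: a first gluing.} Let $\cB'=\Gl(\id\oplus FG)$, which is geometric. Its objects are pairs of morphisms $u\colon c_1\to c_2$ and $v\colon c_1\to FGc_2$ in $\cB$. Define $F'\colon\cA\to\cB'$ by $F'a=(Fa,Fa,\id,\id)$. Applying $G$ to an object of $\cB'$ gives a representation of the Kronecker quiver in $\cA$. This defines a functor
\[
 G'\colon\cB'\to\Gl(\id_\cA\oplus\id_\cA)\simeq\cA\otimes_k\Perf\PP^1,\qquad G'F'a\simeq a\boxtimes\cO_x,
\]
where $x=[1:1]$.

We claim that $G'$ is fully faithful on the objects $F'a$. On the cohomology of each of the four terms of \eqref{eq:hom} it is the surjection $G\colon\Ext^\bullet(Fa,Fa')\to\Ext^\bullet(a,a')$. Let $N$ be the kernel of this surjection. On $N\oplus N$ the map \eqref{eq:hom} is $(\phi_1,\phi_2)\mapsto(\phi_1-\phi_2,\phi_1)$. This is bijective, which proves the claim.

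\emph{Step 3: a second gluing.} It remains to remove the self-extension of $\cO_x$. Let $z=(x,x)\in\PP^1\times\PP^1$, and let $\Theta$ be the endofunctor of $\Perf\PP^1$ whose kernel is the ideal sheaf $I_z$. Then $\Ext^i(\cO_x,\Theta\cO_x)=\Ext^{i+1}(\cO_z,I_z)$. For $i=0$ this is spanned by the class $e$ of the ideal sequence. For $i=1$, composition with $e$ identifies it with
\[
 \Ext^1(\cO_z,\cO_z)=\Ext^1(\cO_x,\cO_x)\oplus\Ext^1(\cO_x,\cO_x),
\]
and for other $i$ it vanishes. By \eqref{eq:hom} the object $\mathbf{e}=(\cO_x,\cO_x,e)$ of $\Gl(\Theta)$ is therefore exceptional.

Let $\cB''=\Gl(G'^{\,!}(\id\boxtimes\Theta)G')$, which is again geometric, and define $F''\colon\cA\to\cB''$ by $F''a=(F'a,F'a,\id\boxtimes e)$. Applying $G'$ to both entries gives a functor $G''\colon\cB''\to\cA\otimes_k\Gl(\Theta)$. It is fully faithful on the objects $F''a$: on the source of \eqref{eq:hom} this follows from Step 2, and on the target from adjunction. The composite $G''F''$ is the fully faithful functor $a\mapsto a\boxtimes\mathbf{e}$. Hence $F''$ is fully faithful, and its image is admissible because $\cA$ is smooth and proper.
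\end{proof}

\subsection{First-order quantisations}
Let $M$ be a smooth projective variety and let $\pi=(\pi_1,\dots,\pi_r)$ be a tuple of bivector fields on $M$. We write $M_\pi$ for the space $M$ with the sheaf of algebras $\cO_M\otimes_kR$ and the product
\[
 f*g=fg+\tfrac12\sum\nolimits_i\epsilon_i\,\pi_i(\mathrm{d}f,\mathrm{d}g).
\]
Below, $\KK$ is nonconnective K-theory. Hochschild homology $\HH_\bullet$ and negative cyclic homology $\HC^-$ are taken over $\Q$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item The category $\Perf M_\pi$ is smooth and proper over $R$, and its base change to $k$ is $\Perf M$.
\item We have $\Fun(\Perf M_\pi,\Perf M'_{\pi'})\simeq\Perf\bigl((M\times M')_{(-\pi,\pi')}\bigr)$.
\item Localising invariants of $M_\pi$ satisfy descent for finite affine covers.
\item The fibre $\KK^{\mathrm{inf}}$ of the Chern character $\KK\to\HC^-$ satisfies $\KK^{\mathrm{inf}}(M_\pi)\simeq\KK^{\mathrm{inf}}(M)$.
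\end{enumerate}
\end{lemma}

\begin{proof}
For $U\subset M$ affine and $Z\subset U$ closed, the quasicoherent complexes on $U_\pi$ supported on $Z$ are generated by one perfect complex \cite[\S4]{LVdB}. With this complex in place of the Koszul complex, the arguments of \cite[\S3]{BVdB} and \cite{TT} give a perfect generator on $M_\pi$ and the Mayer--Vietoris property (3). The reduction of this generator generates $\Perf M$, since pushforward from $M$ to $M_\pi$ is conservative.

A module $N$ over a dg $R$-algebra is functorially an extension of $N\otimes^{\mathbf{L}}_Rk$ by $r$ copies of $N\otimes^{\mathbf{L}}_Rk$. So vanishing and compactness of modules can be checked after base change to $k$. This gives (1), and reduces (2) to the usual K\"unneth formula.

By Goodwillie's theorem $\KK^{\mathrm{inf}}$ is invariant under nilpotent extensions of associative $\Q$-algebras \cite{Goo,CW}. So (4) follows from (3).
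\end{proof}

The following lemma transfers Corollary~\ref{cor:section} to Hochschild chains.

\begin{lemma}\label{lem:formality}
Let $k$ be finitely generated over $\Q$ and let $M=X\times X$. Let $\pi$ be a basis of $\Biv_0(X)$, regarded as bivector fields along the second factor of $M$. Then $\HH_\bullet(M_\pi)\to\HH_\bullet(M)$ has a section in the derived category of mixed complexes.
\end{lemma}

Its proof uses the formality theorem for cyclic chains and is given in the appendix. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety over a field $k$ of characteristic $0$, and let $\pi=(\pi_1,\dots,\pi_r)$ be a basis of $\Biv_0(X)$. There exist a smooth projective $R$-scheme $\cY$ and an admissible $R$-linear embedding
\[
 \Perf X_\pi\hookrightarrow\Perf\cY.
\]
On the closed fibre $Y$ it restricts to a fully faithful functor $\Db(X)\to\Db(Y)$, for which the image of $\HHH^1(Y,\cT_Y)\to\HH^2(X)$ contains $\Biv_0(X)$.
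\end{theorem}

\begin{proof}
The statement is stable under field extension, so we may assume that $k$ is finitely generated. Put $\cA=\Perf X_\pi$ and $\cB=\Perf(X\times\Spec R)$, and let $M=X\times X$.

By Lemma~\ref{lem:basic}(2) we have $\Fun(\cB,\cA)\simeq\Perf M_{(0,\pi)}$. The map $\HC^-_0(M_{(0,\pi)})\to\HC^-_0(M)$ is surjective by Lemma~\ref{lem:formality}. By Lemma~\ref{lem:basic}(4) the map $\KK_0(M_{(0,\pi)})\to\KK_0(M)$ is then surjective as well. Every class in $\KK_0$ of a triangulated category is the class of an object. So there is a functor $G\colon\cB\to\cA$ whose reduction has the class of the diagonal.

We claim that
\[
 \Psi=G\circ-\colon\Fun(\cA,\cB)\to\Fun(\cA,\cA)
\]
induces an equivalence on K-theory. Its source and target are $\Perf M_{(-\pi,0)}$ and $\Perf M_{(-\pi,\pi)}$. Its reduction is an endofunctor of $\Perf M$ with the same class as the identity, and so induces the identity on additive invariants. Hence $\KK^{\mathrm{inf}}(\Psi)$ is an equivalence by Lemma~\ref{lem:basic}(4).

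Let $R_\Q\subset R$ be the $\Q$-algebra generated by the $\epsilon_i$. The cone of $\HH_\bullet(\Psi)$ is a module over the connective algebra $\HH_\bullet(R_\Q)$. It is homologically bounded below by Lemma~\ref{lem:basic}(3). Its base change to $\Q$ is the cone for the reduction of $\Psi$, which vanishes. Nakayama's lemma, applied to the lowest homology group, shows that the cone is zero. So $\HH_\bullet(\Psi)$ and $\HC^-(\Psi)$ are equivalences, and the claim follows.

In particular there is a functor $F\colon\cA\to\cB$ with $[GF]=[\id]$. By Proposition~\ref{prop:criterion} the category $\cA$ is geometric, which gives the embedding in $\Perf\cY$. Base change to $k$ preserves full faithfulness.

Finally, a deformation of a dg category over $R$ has $r$ associated classes in $\HH^2$, and these are compatible with restriction to full subcategories. Up to sign they are the Kodaira--Spencer classes for $\Perf\cY$, and the classes $\pi_i$ for $\Perf X_\pi$ \cite{Low,Tod}. So each $\pi_i$ is the restriction of a class in $\HHH^1(Y,\cT_Y)$.
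\end{proof}

If $\HHH^2(X,\cO_X)=0$ then $\HHH^0(X,\Omega^2_X)=0$ by Hodge symmetry, so every bivector field lies in $\Biv_0(X)$. This completes the proof of Theorem~\ref{thm:A}.

\begin{example}[Cubic threefolds]
For a smooth cubic threefold $X$ the space $\HHH^0(X,\ext^2\cT_X)=\HHH^0(X,\Omega^1_X(2))$ has dimension $10$. There is no full exceptional collection, because $\HHH^1(X,\Omega^2_X)\neq0$. The Hilbert square has only the deformations induced from $X$ \cite[Theorem~C]{BFR}. Theorem~\ref{thm:main} realises all ten noncommutative directions by projective deformations of one variety.
\end{example}

\section{Deformations without a commutative host}
In this section $k=\C$. A formal quantisation $\cX$ of $X$ is a deformation of $\cO_X$ over $\C[[t]]$ as a stack of algebroids which is locally given by a star product \cite{Kon01,Yek}. Its coherent modules form a formal deformation of $\operatorname{coh}X$. A Fourier--Mukai functor $\Db(\cX)\to\Db(\cY)$ is given by a kernel in $\Db(\operatorname{coh}(\cX^{\mathrm{op}}\times\cY))$, see \cite{KS}.

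Let $\pi\notin\Biv_0(X)$ be a Poisson structure. We twist it by a complex multiple of the ample class, a construction which goes back to \cite{Hit}. The aim is to make the general fibre empty. For commutative deformations, general fibres with few objects were studied in \cite{HMS}.

We use the notation of \S\ref{sub:forms}, with forms over $\C$. For $b\in\C$ define $\pi_b\in\TS(\ext^\bullet\cT_X)$ by
\[
 \iota_{\pi_b}=e^{b\omega}\iota_\pi e^{-b\omega}.
\]
Conjugation by $e^{b\omega}$ commutes with $\db$ and $\partial$, so it preserves the Schouten bracket. Hence $t\pi_b$ is a Maurer--Cartan element.

By \cite{CVdB}, the Hochschild--Kostant--Rosenberg map $I$ twisted by $\sqrt{\operatorname{td}_X}$ comes from a homotopy equivalence of sheaves of dg Lie algebras, from polyvector fields to polydifferential operators. So $t\pi_b$ determines a formal quantisation $\cX_b$ \cite{Kon01,Yek}. Its first-order class is $I(\pi_b)\in\HH^2(X)$, and its Poisson bracket is $\pi$.

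\begin{lemma}\label{lem:nosheaves}
For all but countably many $b$, no nonzero coherent sheaf on $X$ lifts to a left or right module over $\cX_b/t^2$ which is flat over $\C[t]/t^2$.
\end{lemma}

\begin{proof}
Suppose that a perfect complex $E$ lifts to a complex of left modules. Then the image of $I(\pi_b)$ in $\Ext^2(E,E)$ vanishes \cite{Low,Tod}. The trace of this image in Hochschild homology over $\C$ is the cap product of $I(\pi_b)$ with the Chern character of $E$. The twisted Hochschild--Kostant--Rosenberg maps turn cap products into contractions \cite{CRVdB}. Hence
\begin{equation}\label{eq:obstruction}
 e^{b\omega}\iota_\pi e^{-b\omega}\,v(E)=0,\qquad v(E)=\ch(E)\sqrt{\operatorname{td}_X}.
\end{equation}
Duality exchanges left and right modules. So if a sheaf $F\neq0$ lifts, then \eqref{eq:obstruction} holds for $E=F$ or for its derived dual $E=F^\vee$.

Let $e$ be the dimension of the support of $F$. Then $\omega^ev(E)$ is a nonzero multiple of $\omega^d$, and $\iota_\pi(\omega^d)\neq0$ by Serre duality as in Lemma~\ref{lem:null}. So the coefficient of $b^e$ in the polynomial $\iota_\pi e^{-b\omega}v(E)$ is nonzero, and \eqref{eq:obstruction} has only finitely many solutions $b$. There are countably many classes $v(E)$.
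\end{proof}

\begin{theorem}\label{thm:counter}
Let $\cX=\cX_b$ with $b$ as in Lemma~\ref{lem:nosheaves}. Let $\cY$ be a commutative deformation over $\C[[t]]$ of a smooth projective variety $Y$. Then every coherent module on $\cX^{\mathrm{op}}\times\cY$ is annihilated by a power of $t$, and no Fourier--Mukai functor $\Db(\cX)\to\Db(\cY)$ is faithful.
\end{theorem}

\begin{proof}
Suppose that some coherent module is not annihilated by a power of $t$. Dividing by its torsion submodule we obtain a module $\mathcal{F}$, flat over $\C[[t]]$, with $F=\mathcal{F}/t\mathcal{F}\neq0$. Let $Y'$ be an irreducible component of the image of $\operatorname{Supp}F$ in $Y$, and let $e=\dim Y'$.

Replace $Y$ by an affine open subset meeting $Y'$. We may then assume that the image of the support is $Y'$, and that there is a morphism $f=(f_1,\dots,f_e)\colon Y\to\mathbb{A}^e$ which is \'etale on $Y'$. By generic flatness we may assume that $F$ is flat over $\mathbb{A}^e$. After translating $f$ and shrinking again, $f$ has exactly one zero $y$ on $Y'$.

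Lift the $f_i$ to $\cY$. They form an $F$-regular sequence, so $\mathcal{F}/(t^2,f_1,\dots,f_e)\mathcal{F}$ is flat over $\C[t]/t^2$. It is nonzero and supported on $X\times\{y\}$. Its direct image on $X$ contradicts Lemma~\ref{lem:nosheaves}. This proves the first statement.

It follows that each kernel is annihilated by some $t^N$, so the associated functor sends $t^N\id_E$ to zero for every $E$. Let $\mathfrak{m}$ be the maximal ideal of a closed point $x$ in a local star algebra of $\cX$, so that $t\in\mathfrak{m}$. Modulo $t^{N+1}$ the star product involves derivatives of bounded order. For $m\gg0$ the coefficients of $1,t,\dots,t^N$ in any element of $\mathfrak{m}^m$ therefore vanish at $x$, and so $t^N\notin\mathfrak{m}^m$. The quotient by $\mathfrak{m}^m$ is a coherent module $E$ supported at $x$ with $t^N\id_E\neq0$.
\end{proof}

\section{Further remarks}\label{sec:remarks}
Theorem~\ref{thm:counter} does not contradict the surjectivity of \eqref{eq:question}, which only involves one component of a first-order class. For surfaces the cases not covered by Theorem~\ref{thm:A} can be handled by derived equivalences, in the spirit of \cite{Tod}.

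\begin{corollary}
The question of Belmans and Raedschelders has a positive answer for every smooth complex projective surface.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:A} we may assume that $X$ has a nonzero bivector field and a nonzero $2$-form. Then $X$ is a K3 surface or an abelian surface. Acting on the symplectic form identifies $\HH^2(X)$ with $\HHH^0\oplus\HHH^{1,1}\oplus\HHH^4$, compatibly with derived equivalences up to a scalar \cite{CRVdB}. Here $\HHH^1(X,\cT_X)$ corresponds to $\HHH^{1,1}$, and the bivector component corresponds to the rank.

Let $Y$ be $X$ in the K3 case and the dual of $X$ in the abelian case, and let $h$ be the class of an ample line bundle on $Y$. Tensoring with this bundle sends $(0,h,0)$ to $(0,h,h^2)$. Composing with the spherical twist in $\cO_X$, respectively with the Fourier transform, we obtain a class of rank $\pm h^2\neq0$.
\end{proof}

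\begin{remark}
In higher dimensions a positive answer outside $\Biv_0(X)$ would produce algebraic cycles. Let $k=\C$, and suppose that $\theta\in\HHH^1(Y,\cT_Y)$ restricts to $\xi\in\HH^2(X)$, with bivector component $\pi$. The embedding and its adjoint induce algebraic correspondences $f$ and $g$ on cohomology, with $gf=1$, $f\xi=\theta f$ and $g\theta=\xi g$.

Let $h_X$ and $h_Y$ be the degree operators. As $\theta$ commutes with $h_Y$, the operator $gh_Yf$ commutes with $\xi$. Moreover $fh_X-h_Yf$ is a rational combination of the homogeneous components of $f$. So
\[
 c=h_X-gh_Yf=g(fh_X-h_Yf)
\]
is an algebraic correspondence with $[c,\xi]=[h_X,\xi]$. The right hand side has the component $-2\iota_\pi$, which is nonzero when $\pi\notin\Biv_0(X)$. The K\"unneth standard conjecture would provide such a $c$, namely $h_X$. We know no unconditional construction for an arbitrary hyperk\"ahler variety.
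\end{remark}

\appendix
\section{A proof of Lemma \ref{lem:formality}}
We compare $\HH_\bullet(M_\pi)$ with the complex $\mathcal{P}(M)$ of \S\ref{sub:poisson}. The formality theorem is usually applied to Hochschild chains relative to the base of the deformation. We need chains over $\Q$, so we first adapt the local formulas and then recall how they globalise.

It suffices to find a section after extending scalars from $\Q$ to $\C$, since we can then compose with a $\Q$-linear retraction $\C\to\Q$. We make this extension without changing the notation. So $M$ is now a localisation of a smooth complex variety, and $\Omega^1_M$ is locally free of rank $N=2d+\operatorname{trdeg}_\Q k$. The algebra $R_\Q$ becomes the quotient $\overline{B}$ of $B$ by the elements of weight at least $2$.

\subsection*{Local formality}
Let $\cO=\C[[y_1,\dots,y_N]]$. We use normalised Hochschild chains and cochains, and completed tensor products. Kontsevich \cite{Kon03} constructed an $L_\infty$-quasi-isomorphism $\mathcal{U}\colon T_{\mathrm{poly}}(\cO)\to D_{\mathrm{poly}}(\cO)$ from polyvector fields to polydifferential operators. Shoikhet \cite{Sho} constructed a quasi-isomorphism $\mathcal{S}\colon C_\bullet(\cO)\to\Omega^\bullet(\cO)$ of $L_\infty$-modules over $T_{\mathrm{poly}}(\cO)$. They have the following properties, see \cite[Theorems~2.5 and~2.6]{CDH} and \cite[Theorem~3]{Wil}.
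\begin{enumerate}
\item[(F1)] Both are $\mathrm{GL}_N$-equivariant, and are given by sums over graphs with weights independent of $N$. The terms $\mathcal{U}_1$ and $\mathcal{S}_0$ are the Hochschild--Kostant--Rosenberg maps.
\item[(F2)] For $n\geq2$ the map $\mathcal{U}_n$ vanishes if all its arguments are vector fields, or if one of them is a constant or linear vector field. For $n\geq1$ the map $\mathcal{S}_n$ vanishes if one argument is a linear vector field.
\item[(F3)] Every $\mathcal{S}_n$ intertwines Connes' differential and the de Rham differential.
\end{enumerate}
In a graph for $\mathcal{S}_n$ each argument sits at its own vertex, and there is an additional central vertex with no incoming edges. An edge leaving the central vertex applies the de Rham differential to its target.

\subsection*{Coefficients}
Let $C$ be a graded commutative dg algebra. We claim that the same formulas define a morphism
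\begin{equation}\label{eq:coefficients}
 \mathcal{S}^C\colon C_\bullet(C\otimes\cO)\to\Omega_C\otimes\Omega^\bullet(\cO)
\end{equation}
of $L_\infty$-modules over $C\otimes T_{\mathrm{poly}}(\cO)$, where chains are taken over $\C$. It still satisfies (F1)--(F3), with (F2) referring to vector fields with coefficient $1\in C$.

Suppose first that $C$ is a polynomial ring in degree $0$. Apply the theorems above to all the variables of $C\otimes\cO$, and restrict to polyvector fields along the $y$-directions. Only central edges can then differentiate the variables of $C$. So $\mathcal{U}$ restricts to its $C$-linear extension. On arguments with coefficients $c_1,\dots,c_m\in C$, the map $\mathcal{S}_n$ is a sum of terms
\[
 c_1'\cdots c_m'\otimes(\text{a polydifferential operator in }y),\qquad c_i'\in\{c_i,\mathrm{d}c_i\}.
\]
We use this formula, with Koszul signs, to define \eqref{eq:coefficients} in general.

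Each identity to be checked is a linear combination of the monomials $c_1'\cdots c_m'$. These monomials are linearly independent when the $c_i$ are independent variables. So each coefficient vanishes, and the identities hold for every graded commutative $C$. The formula commutes with derivations of $C$, and in particular with its differential. This proves the claim. For $C=B$ the leading term $\mathcal{S}_0^B$ is a quasi-isomorphism in each weight, because $B$ is free as a graded commutative algebra.

\subsection*{Globalisation}
We follow \cite{Dol}, see also \cite{CDH,CRVdB}. Let $p\colon\widetilde{M}\to M$ be a Jouanolou torsor, so that $\widetilde{M}$ is affine and $p$ is a bundle of affine spaces. The pullback of the jet algebra of $M$ is isomorphic to the completed symmetric algebra of $p^*\Omega^1_M$. In a local frame its Grothendieck connection has the form $\mathrm{d}+\Gamma$, where $\Gamma$ is a $1$-form on $\widetilde{M}$ with values in vector fields of $\cO$. A change of frame conjugates $\Gamma$ and adds a $1$-form with values in linear vector fields.

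Let $\mathfrak{t}$, $\mathfrak{d}$, $\mathbf{\Omega}_C$ and $\mathbf{C}_C$ be the de Rham complexes of $\widetilde{M}$ with coefficients in the flat bundles with fibres
\[
 T_{\mathrm{poly}}(\cO),\qquad D_{\mathrm{poly}}(\cO),\qquad\Omega_C\otimes\Omega^\bullet(\cO),\qquad C_\bullet(C\otimes\cO).
\]
Here $C$ is $B$ or $\overline{B}$, and we complete with respect to weight. Taking jets maps the corresponding sheaves on $M$ into these complexes, compatibly with brackets, module structures and mixed structures.

Over an affine open subset of $M$ these maps are quasi-isomorphisms in each weight. This follows from the Poincar\'e lemma for $p$ and the formal Poincar\'e lemma, together with the Hochschild--Kostant--Rosenberg theorem in the case of chains. So the four complexes compute hypercohomology on $M$. This remains true after twisting by Maurer--Cartan elements of positive weight. For $C=\overline{B}$ only finitely many weights occur in each degree, so the completion has no effect.

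Extend $\mathcal{U}$ and $\mathcal{S}^B$ linearly over the forms on $\widetilde{M}$, and twist them by $\Gamma$. The resulting sums are finite because $\Gamma$ is a $1$-form. By (F1) and (F2) they do not depend on the frame. We obtain an $L_\infty$-morphism $\mathcal{U}^\Gamma\colon\mathfrak{t}\to\mathfrak{d}$ and a compatible morphism of $L_\infty$-modules $\mathbf{C}_B\to\mathbf{\Omega}_B$. The latter respects the mixed structures by (F3). It is a quasi-isomorphism in each weight, as one sees by filtering by the degree of forms on $\widetilde{M}$.

Let $\Pi'\in B\mathbin{\widehat\otimes}\mathfrak{d}$ be the image of the Maurer--Cartan element $\Pi$ under $\mathcal{U}^\Gamma$. Its reduction to $\overline{B}$ is $\mu'=\sum\epsilon_i\,\mathcal{U}^\Gamma_1(\pi_i)$. Twisting by these elements gives morphisms of mixed complexes
\begin{equation}\label{eq:zigzag}
 \mathcal{P}(M)\simeq(\mathbf{\Omega}_B,\Pi)\xleftarrow{\ \simeq\ }(\mathbf{C}_B,\Pi')\longrightarrow(\mathbf{C}_{\overline{B}},\mu').
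\end{equation}
The last arrow is the identity in weight $0$.

\subsection*{The first-order term}
The product of $M_\pi$ is given by $\mu=\sum\epsilon_i\,\mathcal{U}_1(\pi_i)$. By Lemma~\ref{lem:basic}(3) we therefore have $(\mathbf{C}_{\overline{B}},\mu)\simeq\HH_\bullet(M_\pi)$. It remains to compare $\mu$ with $\mu'$. We have
\[
 \mathcal{U}_1^\Gamma(\pi_i)=\mathcal{U}_1(\pi_i)+\mathcal{U}_2(\Gamma,\pi_i)+\tfrac12\,\mathcal{U}_3(\Gamma,\Gamma,\pi_i).
\]
By (F2) only those graphs contribute in which each copy of $\Gamma$ receives at least two edges. There is no such graph for $\mathcal{U}_2$. For $\mathcal{U}_3$ there is exactly one, and it gives a multiple of the function-valued $2$-form
\[
 \sum\pi_i^{uv}\,\partial_u\partial_a\Gamma^c\wedge\partial_v\partial_c\Gamma^a.
\]
The second derivatives of $\Gamma$ represent the Atiyah class of $M$, see \cite{CVdB}. So this $2$-form represents a multiple of $\iota_{\pi_i}\ch_2(\Omega^1_M)\in\HHH^2(M,\cO_M)$, which vanishes by Corollary~\ref{cor:section}.

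Hence $\mu'-\mu$ is the differential of some $\eta\in\bigoplus_i\epsilon_i\mathfrak{d}$. Since all products $\epsilon_i\epsilon_j$ vanish, $\mu$ and $\mu'$ are gauge equivalent. The action of $\eta$ on chains raises weight and commutes with Connes' differential. Its exponential gives an isomorphism of mixed complexes $(\mathbf{C}_{\overline{B}},\mu')\cong(\mathbf{C}_{\overline{B}},\mu)$ which is the identity in weight $0$.

Together with \eqref{eq:zigzag}, this gives a morphism $\mathcal{P}(M)\to\HH_\bullet(M_\pi)$ in the derived category of mixed complexes. It covers an isomorphism from the weight $0$ quotient of $\mathcal{P}(M)$ to $\HH_\bullet(M)$. Composing it with the section of Corollary~\ref{cor:section} proves the lemma.\qed

\end{document}
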